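\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathcal F}

\begin{document}
\title{The index of the random walk on $1/r^2$ long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple random walk on $\Z$ with independent extra edges, present between $x$ and $y$ with probability asymptotic to $\beta/|x-y|^2$. This model separates stable from Brownian scaling. Biskup, Chen, Kumagai and Wang conjectured that all stable limits of index in $(1,2)$ appear here, with the index determined by $\beta$. We show that the conjecture is true for the index and false for the limit. The walk moves a distance $n^{1/\alpha+o(1)}$ in $n$ steps, where $\alpha=\alpha(\beta)$ depends on $\beta$ alone and is a continuous, strictly decreasing bijection of $(0,\infty)$ onto $(1,2)$. Moreover, $\alpha(\beta)=2-\beta+O(\beta^2)$ as $\beta\downarrow0$ and $\alpha(\beta)-1\sim 2/(\pi^2\beta)$ as $\beta\to\infty$. On the other hand, for the self-similar connection probabilities, no normalization makes the walk converge to a stable process. If the conductances of the edges decay as a power of their length, the index has a phase transition in $\beta$.
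\end{abstract}
\maketitle

\section{Introduction}

A family of conductances $C_{x,y}=C_{y,x}\ge0$ on $\Z^d$ defines a reversible Markov chain $Z=\{Z_n\colon n\ge0\}$ with transition probabilities
\[
\sP(x,y):=\frac{C_{x,y}}{\pi(x)},\qquad \pi(x):=\sum_y C_{x,y}.
\]
We write $P^0$ for the law of the chain started at the origin. In long-range percolation the edge between $x$ and $y$ is open with probability $\fp(x-y)$, independently of the other edges, and $C_{x,y}$ is the indicator that it is open. We write $\PP$ and $\E$ for the law of the graph and its expectation.

Suppose that $\fp(x)$ decays as $|x|^{-s}$ and that all nearest-neighbor edges are open. In $d\ge2$, Biskup, Chen, Kumagai and Wang~\cite{BCKW} proved a quenched invariance principle for $s>2d$, and Andres and Slowik~\cite{AS} extended it to $s>d+2$. For $s\in(d,d+2)$ the limit is stable with index $s-d$, by the work of Crawford and Sly~\cite{CS} and Berger and Tokushige~\cite{BT}. Thus in $d\ge2$ the index increases continuously to $2$. In $d=1$ it jumps: the limit is stable with index $s-1<1$ for $s\in(1,2)$, and it is Brownian for $s>2$; see~\cite{CS}. The whole range of indices between $1$ and $2$ is skipped at the following model.

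\begin{assumption}\label{ass}
The dimension is $d=1$. The function $\fp\colon\Z\to[0,1]$ is even, $\fp(0)=0$, $\fp(1)=1$, and the limit $\beta:=\lim_{x\to\infty}x^2\fp(x)$ exists in $(0,\infty)$.
\end{assumption}

The authors of \cite{BCKW} single out this model as their most ambitious open question (Problem~2.10 there). They conjecture that all $\alpha$-stable limits with $\alpha\in(1,2)$ appear in it and that $\alpha$ is determined by $\beta$. They also raise the possibility of phase transitions in the dependence of $\alpha$ on $\beta$.

Progress since then has concerned one exactly self-similar choice of $\fp$, namely
\begin{equation}\label{pbeta}
\fp_\beta(x):=1-(1-x^{-2})^\beta,\qquad x\ne0,
\end{equation}
with $\beta$ held fixed. Ding, Fan and Huang~\cite{DFH} proved that effective resistances grow like $n^{\delta(\beta)}$ for some $\delta(\beta)\in(0,1)$. Fan and Huang~\cite{FH} showed that the spectral dimension is $2/(1+\delta(\beta))$, and Fan, Huang and Kumagai~\cite{FHK} showed that the quenched heat kernel and exit times oscillate around their power laws. The exponent $\delta(\beta)$ is obtained by subadditivity, which does not reveal the values it takes. For the exponent of the graph distance, introduced by Ding and Sly~\cite{DS}, the dependence on $\beta$ was analyzed by B\"aumler~\cite{B1,B2}. We know of no corresponding results for the random walk.

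The purpose of this paper is to determine how the index depends on $\fp$, and thereby to decide the conjecture.

\section{Main results}

\subsection{The index}
Our first result says that the scaling of the walk depends on $\fp$ only through $\beta$.

\begin{theorem}\label{T1}
There is a function $\alpha\colon(0,\infty)\to(1,2)$ with the following property. Under Assumption~\ref{ass}, with $\alpha:=\alpha(\beta)$, for $\PP$-a.e.\ graph
\begin{equation}\label{walk}
\sP^{2n}(0,0)=n^{-1/\alpha+o(1)},\qquad \max_{k\le n}|Z_k|=n^{1/\alpha+o(1)}\quad P^0\text{-a.s.},
\end{equation}
and $\log|Z_n|/\log n\to1/\alpha$ in $P^0$-probability.
\end{theorem}

Here $\alpha=1+\delta$, and for $\fp=\fp_\beta$ the estimate on the return probability is known from~\cite{FH}. The passage to general $\fp$ rests on the continuity statement in the next theorem, which is our main result.

\begin{theorem}\label{T2}
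The function $\alpha$ is a continuous, strictly decreasing bijection of $(0,\infty)$ onto $(1,2)$. In particular, every index in $(1,2)$ occurs for exactly one $\beta$. For each $\beta$ there is $c(\beta)>0$ such that $\alpha(\beta+\epsilon)\le\alpha(\beta)-c(\beta)\epsilon$ for all $\epsilon\in(0,1]$.
\end{theorem}

We also find the behavior at both ends, including the constants. For $\gamma\in(0,1)$ put
\begin{equation}\label{Phi}
\Phi(\gamma):=\frac1\pi\int_0^\infty\frac{1-\cos u}{\phi_\gamma(u)}\,du,\qquad
\phi_\gamma(u):=\int_0^1\frac{1-\cos us}{s^{2+\gamma}}\,ds.
\end{equation}

\begin{theorem}\label{T3}
For all $\beta>0$ we have $\alpha(\beta)\ge2-\beta$, and $\alpha(\beta)\le1+\gamma$ whenever $\Phi(\gamma)<\beta$. Moreover,
\begin{align}
\alpha(\beta)&=2-\beta+O(\beta^2), &&\beta\downarrow0,\label{small}\\
\alpha(\beta)&=1+\frac{2}{\pi^2\beta}\Bigl(1+O\bigl(\beta^{-1/2}\log\beta\bigr)\Bigr), &&\beta\to\infty.\label{large}
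\end{align}
\end{theorem}

Theorem~\ref{T2} excludes jumps and plateaus of the index. A phase transition does occur once the long edges are weakened.

\begin{theorem}\label{T4}
Let $\kappa\in[0,1)$ and give each open edge $\{x,y\}$ the conductance $|x-y|^{-\kappa}$. Then Theorem~\ref{T1} holds with $\alpha:=\max\{\alpha(\beta),1+\kappa\}$. Hence, for $\kappa>0$, there is $\beta_\kappa\in(0,\infty)$ such that the index is strictly decreasing on $(0,\beta_\kappa]$ and constant on $[\beta_\kappa,\infty)$.
\end{theorem}

\subsection{Lack of stable limits}
Although the index covers $(1,2)$, the corresponding stable processes are not the limits. The obstruction is a tail of order $1/w$ created by a single long edge.

\begin{theorem}\label{T5}
Let $\fp=\fp_\beta$ and $\kappa=0$. Let $T_n$ be an independent geometric time with $P(T_n=k)=\frac1n(1-\frac1n)^k$ for $k\ge0$. There is $c>0$ such that
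\begin{equation}\label{tail}
\liminf_{n\to\infty}\,\E P^0\bigl(|Z_{T_n}|\ge wn^{1/\alpha(\beta)}\bigr)\ge\frac cw,\qquad w\ge5.
\end{equation}
There is no deterministic sequence $a_n>0$ for which the annealed finite-dimensional distributions of $t\mapsto Z_{\lfloor tn\rfloor}/a_n$ converge to those of a non-degenerate stable L\'evy process.
\end{theorem}

We do not address whether the rescaled walk converges to some other process.

\subsection{Main ideas}
The analysis is carried out for effective resistances. The only model-specific result that we quote is Theorem~\ref{DFH} below, from~\cite{DFH}.

The upper bounds come from an inequality for expected Green functions, Lemma~\ref{EM}. It allows us to replace random edges, one after another, by deterministic conductances which take into account the resistance met in reaching the edge. This is the differential effective-medium scheme, known as an approximation in the theory of composites~\cite{M}. The concavity of Schur complements~\cite{AT} makes it a rigorous bound, and that bound turns out to be sharp at both ends of the range of $\beta$. The inequality also gives strict monotonicity: an arbitrarily small extra intensity of edges provides one nearly orthogonal flow for each scale, and averaging these flows gains a logarithm.

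For the lower bounds we use two renormalization arguments. The first is a finite-size criterion, which gives continuity. Its use of blocks with well-separated entry points is borrowed from the work on graph distances~\cite{DS,B1}. The second, for large $\beta$, builds a test function from the largest scale down by placing a logarithmic bump at each end of each long edge. The constant $2/\pi^2$ comes from the energy of this bump. Edges whose ends are crowded cannot be treated in this way, and we control them by a weighted energy that contracts in expectation.

\subsection{Open problems}
Theorem~\ref{T2} leaves room for singularities of higher order.

\begin{problem}
Decide whether $\alpha$ is smooth on $(0,\infty)$.
\end{problem}

If $\fp(1)<1$, one considers the infinite cluster. Its density $\vartheta$, when positive, obeys $\beta\vartheta^2\ge1$ by Aizenman and Newman~\cite{AN}.

\begin{problem}
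Prove that the walk on the infinite cluster has index $\alpha(\beta\vartheta^2)$.
\end{problem}

\section{Flows and upper bounds on the resistance}

\subsection{The self-similar model}
Write $B(x,r):=[x-r,x+r]\cap\Z$ and $B(r):=B(0,r)$. The Dirichlet form and the effective resistance are
\[
D(f):=\sum_{x<y}C_{x,y}\bigl(f(x)-f(y)\bigr)^2,\qquad
\frac1{R(A,A')}:=\inf\bigl\{D(f)\colon f|_A=1,\ f|_{A'}=0\bigr\}.
\]
We write $R_I$ when only edges with both endpoints in $I$ are used. We rely on Thomson's principle, Rayleigh's monotonicity, the triangle inequality for $R$ and the bound $|f(x)-f(y)|^2\le R(x,y)D(f)$; see~\cite{LP}. Constants $c,C$ may depend on $\beta$ unless they are called absolute.

In this section and the next, $\fp=\fp_\beta$, and $\kappa=0$ unless stated otherwise. Take a Poisson process of \emph{chords} $(u,v)\in\R^2$, $u<v$, with intensity $\beta(v-u)^{-2}\,du\,dv$. At scale $N\ge1$, cut $\R$ into blocks $I_i:=[iN,(i+1)N)$. Two blocks are \emph{distant} if $k:=|i-j|\ge2$. The number of chords joining them is then Poisson with mean
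\[
\lambda(k):=-\beta\log(1-k^{-2}).
\]
Let $G_N$ be the graph on $\Z$ in which $i$ and $j$ are adjacent if $|i-j|=1$ or if a chord joins $I_i$ to $I_j$. For every $N$ this graph has the law given by \eqref{pbeta}. We call $G:=G_1$ the fine graph and identify a block with the vertices of $G$ that it contains.

Given the numbers of chords between all pairs of distant blocks, these chords are independent of each other and of the remaining chords. Each of their endpoints has a density $\varrho$, with respect to the uniform law on its block, that satisfies
\begin{equation}\label{density}
\Bigl(\frac{k-1}{k+1}\Bigr)^2\le\varrho\le\Bigl(\frac{k+1}{k-1}\Bigr)^2\le9 .
\end{equation}
Define
\[
\Lambda(n)=\Lambda_\beta(n):=1+\max_{x,y\in[0,n)}\E R_{[0,n)}(x,y).
\]

\begin{theorem}[Ding, Fan and Huang \cite{DFH}]\label{DFH}
For each $\beta>0$ there are $\delta=\delta(\beta)\in(0,1)$ and $c,C\in(0,\infty)$ such that, for all $n\ge1$,
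\begin{equation}\label{input}
cn^\delta\le\Lambda(n)\le Cn^\delta\qquad\text{and}\qquad
\PP\bigl(R(B(n),B(2n)^c)\ge cn^\delta\bigr)\ge c.
\end{equation}
\end{theorem}

In \cite{DFH} the second estimate is given conditionally on the absence of edges between the two sets. That event has probability bounded away from zero. We define $\alpha(\beta):=1+\delta(\beta)$.

\subsection{Gluing of flows}
Fix $M,N\ge1$ and $x,y\in[0,MN)$. In $G_N$ restricted to $[0,M)$, let $\theta$ be the unit flow of least energy from the block of $x$ to the block of $y$. Put $\theta:=0$ if these blocks coincide. The expected energy of $\theta$ is at most $\Lambda(M)$.

We represent each edge $\{i,j\}$ of $G_N$ by an edge of $G$. If $|i-j|=1$ we take the nearest-neighbor edge between the blocks. Otherwise we take the edge produced by a chord chosen uniformly among those that join the blocks. Let $z_{ij}$ be the endpoint of this edge in $I_i$. Sending the flow $\theta$ along the representatives leaves in $I_i$ the charge
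\[
J_i:=(\one_x-\one_y)\one_{I_i}-\sum_j\theta(i,j)\one_{z_{ij}},
\]
whose total mass is zero. If inside each block $I_i$ we add a flow with divergence $J_i$, we obtain a unit flow from $x$ to $y$.

\begin{lemma}\label{glue}
For each $i$, let $\Theta_i$ be a map from $I_i$ to a Hilbert space, determined by the edges inside $I_i$. Assume that $\sum_z\Theta_i(z)=0$ and that $\E\|\Theta_i(z)\|^2\le S$ for all $i$ and $z$. Then, with an absolute constant $C$,
\[
\E\sum_i\Bigl\|\sum_zJ_i(z)\Theta_i(z)\Bigr\|^2\le CS\Lambda(M).
\]
\end{lemma}

\begin{proof}
Condition on $G_N$ and on $\Theta_i$, and put $\bar S:=N^{-1}\sum_z\|\Theta_i(z)\|^2$. The vectors $\Theta_i(z_{ij})$ with $|i-j|\ge2$ are independent. By \eqref{density} their second moments are at most $9\bar S$. Since $\Theta_i$ sums to zero, their means have norm at most $C\bar S^{1/2}/|i-j|$. The conditional second moment of $\sum_{|j-i|\ge2}\theta(i,j)\Theta_i(z_{ij})$ is therefore at most
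\[
9\bar S\sum_j\theta(i,j)^2+C\bar S\Bigl(\sum_j\frac{|\theta(i,j)|}{|i-j|}\Bigr)^2\le C\bar S\sum_j\theta(i,j)^2.
\]
The other atoms of $J_i$, of which there are at most four, have deterministic positions. As $\Theta_i$ is independent of $G_N$, the $i$-th term has conditional mean, given $G_N$, at most $CS(\sum_j\theta(i,j)^2+\one_{I_i}(x)+\one_{I_i}(y))$. Now sum over $i$ and take the expectation.
\end{proof}

Let $\Lambda^\kappa$ be defined as $\Lambda$ is, but with the conductances of Theorem~\ref{T4}. For $\kappa=0$, the next statement is a form of the submultiplicativity in \cite{DFH}. We need it with a constant that does not depend on $\beta$.

\begin{corollary}\label{submult}
There is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{sub}
\Lambda^\kappa(MN)\le\tfrac12C_0\Lambda(M)\bigl(\Lambda^\kappa(N)+(MN)^\kappa\bigr).
\end{equation}
Consequently,
\begin{equation}\label{inf}
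\delta(\beta)=\inf_{M\ge2}\frac{\log(C_0\Lambda_\beta(M))}{\log M},
\end{equation}
and $\delta$ is upper semicontinuous.
\end{corollary}

\begin{proof}
Let $\Theta_i(z)$ be the average over $z'\in I_i$ of the unit currents from $z$ to $z'$ inside $I_i$, measured in the energy norm. These flows sum to zero, and $\sum_zJ_i(z)\Theta_i(z)$ has divergence $J_i$. Lemma~\ref{glue} applies with $S=\Lambda^\kappa(N)$. Each representative edge has resistance at most $(MN)^\kappa$, and \eqref{sub} follows.

For $\kappa=0$, iteration gives $\Lambda(M^k)\le(C_0\Lambda(M))^k$. Together with \eqref{input} this proves \eqref{inf}. Each term in the infimum is continuous in $\beta$.
\end{proof}

\subsection{An effective-medium inequality}

\begin{lemma}\label{EM}
To a finite connected network add edges $e_1,\dots,e_m$ of unit conductance, independently and with probabilities $p_1,\dots,p_m$. Suppose that the deterministic numbers $c_1,\dots,c_m\ge0$ satisfy
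\[
c_l\le\frac{p_l}{1+r_l},\qquad l=1,\dots,m,
\]
where $r_l$ is the resistance between the endpoints of $e_l$ after conductances $c_1,\dots,c_{l-1}$ have been added on $e_1,\dots,e_{l-1}$. Then $\E R(x,y)\le\bar R(x,y)$ for all $x,y$, where $\bar R$ is the resistance after all of $c_1,\dots,c_m$ have been added.
\end{lemma}

\begin{proof}
Let $\Gamma$ denote the inverse Laplacian of a network, acting on functions with zero sum. Consider an edge $\{u,v\}$ and put $b:=\one_u-\one_v$. Adding conductance $c$ to this edge changes $\Gamma$ to
\[
\Gamma-\frac{c\,\Gamma bb^{T}\Gamma}{1+c\,b^T\Gamma b}.
\]
If a unit conductance is added with probability $p$, the expected result $\mathcal T(\Gamma)$ satisfies
\[
h^T\mathcal T(\Gamma)h=(1-p)\,h^T\Gamma h+p\min_{s\in\R}\bigl[(h-sb)^T\Gamma(h-sb)+s^2\bigr].
\]
So $\mathcal T$ is concave and increasing for the order of quadratic forms.

Let $\Gamma_l$ and $\bar\Gamma_l$ belong to the random and to the deterministic network after $l$ steps, and let $\mathcal T_l$ be the map for $e_l$. If $\E\Gamma_{l-1}\le\bar\Gamma_{l-1}$, then
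\[
\E\Gamma_l=\E\mathcal T_l(\Gamma_{l-1})\le\mathcal T_l(\bar\Gamma_{l-1})\le\bar\Gamma_l .
\]
The last step uses $c_l/(1+c_lr_l)\le p_l/(1+r_l)$. By induction $\E\Gamma_m\le\bar\Gamma_m$, and we test this with $\one_x-\one_y$.
\end{proof}

Our first application is strict monotonicity.

\begin{proposition}\label{strict}
For each $\beta$ there is $c(\beta)>0$ such that $\delta(\beta+\epsilon)\le\delta(\beta)-c(\beta)\epsilon$ for all $\epsilon\in(0,1]$.
\end{proposition}

\begin{proof}
Write $\delta:=\delta(\beta)$ and $n:=2^m$. We will show that
\begin{equation}\label{loggain}
\Lambda_{\beta+\epsilon}(n)\le1+\frac{Cn^\delta}{\epsilon m},
\end{equation}
where $C$ depends on $\beta$ only. Choose $m:=\lceil A/\epsilon\rceil$ with $A=A(\beta)$ large. Then \eqref{loggain} gives $C_0\Lambda_{\beta+\epsilon}(n)\le n^\delta/2$, and \eqref{inf} yields $\delta(\beta+\epsilon)\le\delta-1/m$, which is the claim.

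The graph for $\beta+\epsilon$ is obtained from the graph $G$ for $\beta$ by opening each closed edge of length $k$ with probability $\fp_\epsilon(k)\ge\epsilon/(2k^2)$. For $u<v$ put
\[
c_{uv}:=\frac{\epsilon}{2(v-u)^2\,(1+R_{[u,v]}(u,v))}\le\frac12,
\]
with the resistance computed in $G$. Apply Lemma~\ref{EM} on $[0,n)$, conditionally on $G$. It shows that the conditional mean of the resistance for $\beta+\epsilon$ is at most the resistance of a network with two parallel layers. The first layer consists of the edges of $G$, with conductance $1/2$. The second consists of all pairs $u<v$, with conductance $c_{uv}$.

Fix $x,y\in[0,n)$. For $z\in[0,n)$ and $0\le l<m$, let $I$ be the dyadic interval of length $2^l$ containing $z$, and let $I'$ be its sibling. Let $\Theta^l(z)$ be the flow in the second layer that sends mass $1/2$ from $I$ to $I'$, spread evenly over the $4^l$ pairs. Its divergence is the uniform law on $I$ minus the uniform law on $I\cup I'$. The flows $\Theta^l(z)$ sum to zero over $z\in I\cup I'$. By \eqref{input}, each has expected energy at most $C2^{l\delta}/\epsilon$. Different values of $l$ use disjoint sets of pairs.

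For $j=1,\dots,m$, carry out the gluing construction with $N=2^j$ and $M=2^{m-j}$. Use the first layer for the representative edges, and use $\sum_zJ_i(z)\sum_{l<j}\Theta^l(z)$ inside the block $I_i$. This gives a unit flow $\theta^j$ from $x$ to $y$. Its expected energy in the first layer is at most $Cn^\delta2^{-j\delta}$. By Lemma~\ref{glue}, its expected energy on the pairs of level $l<j$ is at most
\[
C\epsilon^{-1}2^{l\delta}\Lambda(2^{m-j})\le C\epsilon^{-1}n^\delta2^{-(j-l)\delta}.
\]
Both bounds decay geometrically in $j$. By Minkowski's inequality, $\sum_j\theta^j$ has expected energy at most $Cn^\delta/\epsilon$ in the first layer and on each of the $m$ levels. The unit flow $m^{-1}\sum_j\theta^j$ thus has expected energy at most $Cn^\delta/(\epsilon m)$, which proves \eqref{loggain}.
\end{proof}

In the second application we add the edges in the order of increasing length.

\begin{proposition}\label{explicit}
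If $\Phi(\gamma)<\beta$, then $\delta(\beta)\le\gamma$.
\end{proposition}

\begin{proof}
Let $c(k):=c_0k^{-2-\gamma}$, with $c_0\le1$ to be chosen. For $k\ge2$, consider the network on $\Z$ with conductance $c(j)$ between points at distance $j<k$, and let $r_k$ be its resistance between $0$ and $k$. By Fourier analysis and the substitution $\xi=u/k$,
\[
r_k=\frac1\pi\int_0^\pi\frac{(1-\cos k\xi)\,d\xi}{\sum_{j<k}c(j)(1-\cos j\xi)}
=\frac{k^\gamma}{\pi c_0}\int_0^{\pi k}\frac{(1-\cos u)\,du}{k^{-1}\sum_{j<k}(j/k)^{-2-\gamma}(1-\cos(uj/k))}.
\]
The last denominator tends to $\phi_\gamma(u)$. Keeping only the terms with $j\le\pi k/u$ shows that it is at least $c\min\{u^2,u^{1+\gamma}\}$. Dominated convergence gives $c_0k^{-\gamma}r_k\to\Phi(\gamma)$. Hence there is $k_0\ge1$, independent of $c_0$, such that
\begin{equation}\label{selfcons}
c(k)(1+r_k)<\fp_\beta(k),\qquad k>k_0 .
\end{equation}
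Take $c_0:=1/k_0$. By the Cauchy--Schwarz inequality, the Dirichlet form of the conductances $c(j)$, $j\le k_0$, is then at most that of the nearest-neighbor edges.

Fix $n>k_0$ and work on a cycle of large length $T$. Start from the conductances $c(j)$, $j\le k_0$, and add the random edges with lengths in $(k_0,n]$, shorter ones first. The analogues of $r_k$ on the cycle are Riemann sums for the integrals above, so \eqref{selfcons} persists for $k\le n$ when $T$ is large. By Lemma~\ref{EM}, the expected resistance between $0$ and $n+1$ on the cycle is at most $r_{n+1}+o(1)$ as $T\to\infty$. This resistance is at least the resistance from $0$ to $B(n)^c$ on the cycle. For $T>4n+2$ the latter stochastically dominates the same quantity in $G$. Thus $\E R(0,B(n)^c)\le Cn^\gamma$, and the second bound in \eqref{input} forces $\delta\le\gamma$.
\end{proof}

\section{Lower bounds on the resistance}

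\subsection{A tail estimate}

\begin{lemma}\label{lowtail}
For each $\beta$ there are $c,C>0$ and $q\in(0,1/2)$ such that, for all integers $r,K\ge1$,
\[
\PP\bigl(R(B(r),B(Kr)^c)<cr^\delta\bigr)\le CK^{-2q}.
\]
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{input}, let $L$ be a large integer and put $r_j:=L^jr$. For $0\le k<m$, let $A_k$ be the event that some function equals $1$ on $B(r_{2k+1})$, vanishes off $B(2r_{2k+1})$, and has energy at most $1/(cr^\delta)$ on the edges inside $B(r_{2k+2})\setminus B(r_{2k})$. These events are independent and have probability at least $c$. So more than $cm/2$ of them occur, except with probability $e^{-cm/8}$.

Say that an edge \emph{spans} $j\in[0,2m)$ if it joins $B(2r_j)$ to $B(r_{j+1})^c$. The indices spanned by a given edge form an interval. The expected number of open edges that span $j,\dots,j+h-1$ is at most $CL^{-h}$. Let $Y$ be the number of pairs $(e,j)$ such that $e$ is open and spans $j$. By independence,
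\[
\E e^Y\le\exp\Bigl(2m\sum_{h\ge1}CL^{-h}e^h\Bigr)\le e^{Cm/L}.
\]
For $L$ large this gives $\PP(Y\ge cm/2)\le e^{-cm/4}$.

Outside the two exceptional events, there is $k$ such that $A_k$ occurs and no open edge spans $2k$ or $2k+1$. The function provided by $A_k$ then has no energy on any other edge. Hence $R(B(r),B(r_{2m})^c)\ge cr^\delta$. Take $m:=\lfloor\log K/(2\log L)\rfloor$.
\end{proof}

\subsection{A finite-size criterion}

\begin{proposition}\label{lsc}
Let $\beta>0$ and $\eta\in(0,\delta(\beta))$. Then $\delta(\beta')\ge(\delta(\beta)-\eta)/(1+2\eta)$ for all $\beta'$ sufficiently close to $\beta$.
\end{proposition}

\begin{proof}
Write $\delta:=\delta(\beta)$. Take $M$ large, $K:=\lfloor M^\eta\rfloor$ and $W:=B(KM-1)$. By Lemma~\ref{lowtail},
\begin{equation}\label{seed}
\PP\bigl(R(B(M),W^c)<cM^\delta\bigr)\le\tfrac12K^{-q}
\end{equation}
holds at $\beta$ with room to spare. The event involves only the edges that touch $W$, whose law is continuous in $\beta$ in total variation. So \eqref{seed} also holds for all $\beta'\le\beta+1$ close to $\beta$. From now on we work with such a $\beta'$. The size required of $M$ below depends on $\beta$ and $\eta$ only.

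Let $\mathcal H(\ell,b)$ be the statement
\[
\PP\bigl(R(B(\ell),B(K\ell)^c)<b\bigr)\le K^{-q}.
\]
By \eqref{seed}, $\mathcal H(M,cM^\delta)$ is true. We will prove that
\begin{equation}\label{step}
\mathcal H(\ell,b)\quad\Longrightarrow\quad\mathcal H(MK^2\ell,\,M^{\delta-\eta}b).
\end{equation}
Since $R(B(\ell),B(K\ell)^c)\le R(0,K\ell+1)$, and the latter has mean at most $C\ell^{\delta(\beta')}$, iteration of \eqref{step} proves the proposition.

Assume $\mathcal H(\ell,b)$ and use blocks of length $N:=K^2\ell$. Condition on the numbers of chords between distant blocks. The number of such chords leaving a given block is Poisson with bounded mean. By this and \eqref{seed}, the following two properties hold outside an event of probability $\frac12K^{-q}+M^{-1}$:
\begin{enumerate}
\item each block with index in $W$ is joined to distant blocks by at most $\log M$ chords;
\item some $F\colon\Z\to\R$ equals $1$ on $B(M)$, vanishes off $W$, and has energy at most $1/(cM^\delta)$ in $G_N$.
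\end{enumerate}
We assume both.

\emph{Step 1: Good blocks.} For $j\ne i$, a \emph{$j$-port} of $I_i$ is an endpoint in $I_i$ of an edge of $G$ leading to $I_j$. Call $i$ \emph{good} if there are lengths $\mu_i(e)\ge0$ on the edges inside $I_i$ such that $\sum_e\mu_i(e)^2\le(\log M)^4/b$ and, for all $j\ne j'$, every path in $I_i$ from a $j$-port to a $j'$-port has length at least $1$. Otherwise call $i$ \emph{bad}. We claim that each $i\in W$ is bad with conditional probability at most $M^{-\eta q/2}$.

Form a list $S$ of labelled points of $I_i$. It contains the left and right ends of $I_i$, labelled $i-1$ and $i+1$. It contains the port of each chord leading to a distant block, labelled by that block. Finally, it contains the port of each chord leading to $I_{i\pm1}$, labelled $i\pm1$, provided that this port is farther than $\ell$ from the corresponding end. Every $j$-port is then within distance $\ell$ of a point of $S$ with label $j$. The number of points of the last kind is Poisson with mean at most $C\log K$. Hence $|S|\le(\log M)^2$, except with probability $1/M$.

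Next, the expected number of pairs in $S$ with different labels and at distance at most $2K\ell=2N/K$ is at most $C(\log M)^2/K$. For pairs involving a chord to a distant block, this follows from \eqref{density}. In a close pair with labels $i-1$ and $i+1$, one of the two points is at distance at least $N/4$ from its own end of the block. There the intensity of such points is at most $C/N$, which gives the same bound.

The edges inside $I_i$ are independent of $S$. By $\mathcal H(\ell,b)$, for each $z\in S$, with probability at least $1-K^{-q}$ there is a function $\chi_z$ that equals $1$ on $B(z,\ell)$, vanishes off $B(z,K\ell)$, and has energy at most $1/b$ inside $I_i$. If none of the exceptional events occurs, then $\mu_i:=\sum_{z\in S}|\nabla\chi_z|$ shows that $i$ is good. The exceptional events have total probability at most $C(\log M)^2K^{-q}$, and the claim follows.

\emph{Step 2: Bad clusters are small.} Blocks that are pairwise non-adjacent in $G_N$ are conditionally independent in being good, since they involve disjoint sets of chords. Put $k:=\lceil20/(\eta q)\rceil$. Suppose that a connected component of bad vertices of $W$ has diameter larger than $k$. Then it contains an induced path with $k$ edges, and hence $k/2$ pairwise non-adjacent vertices on that path. By (1) and Step 1, this has conditional probability at most
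\[
2KM(\log M+2)^kM^{-\eta qk/4}\le M^{-1}.
\]
We assume that all bad components have diameter at most $k$. Balls of radius $k+2$ in $G_N$ restricted to $W$ have at most $V:=(\log M+3)^{k+2}$ vertices.

\emph{Step 3: Lengths on the fine graph.} For $i\in W$, let $\rho(i)$ be the maximum of $|F(i)-F(j)|$ over the neighbors $j$ of $i$ in $G_N$. Let $\rho'(i)$ be the sum of $\rho$ over the ball of radius $k+2$ around $i$. Give the edges inside a good block $I_i$, $i\in W$, the lengths $\mu:=\rho'(i)\mu_i$, and give all other edges length zero. For $M$ large,
\begin{equation}\label{area}
\sum_e\mu(e)^2\le\frac{(\log M)^4}b\,V^2\,\frac2{cM^\delta}\le\frac1{M^{\delta-\eta}b}.
\end{equation}

Take a path in $G$ from $B(MN)$ to $B(KMN)^c$, and stop it when it first leaves the blocks of $W$. Let $v_0\in B(M)$ be its first block, and let $v_{t+1}$ be the block entered just after the last visit to $v_t$. This defines a self-avoiding path $v_0,\dots,v_s$ in $G_N$ with $v_s\notin W$. For $0<t<s$, the fine path crosses $I_{v_t}$ from a $v_{t-1}$-port to a port of another block. Its $\mu$-length is therefore at least the sum of $\rho'(v_t)$ over the good $v_t$ with $0<t<s$.

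By (2) and the Cauchy--Schwarz inequality, $s\ge cM^\delta>V+1$, so such a good vertex exists. By Step 2, each $v_t$ with $t<s$ is within distance $k+2$ of one. The $\mu$-length of the path is thus at least
\[
\sum_{t<s}\rho(v_t)\ge F(v_0)-F(v_s)=1.
\]
Use the $\mu$-distance from $B(MN)$, truncated at $1$, as a test function. Then \eqref{area} gives $R(B(MN),B(KMN)^c)\ge M^{\delta-\eta}b$. The total probability excluded is at most $\frac12K^{-q}+2/M\le K^{-q}$, and \eqref{step} is proved.
\end{proof}

\subsection{The lower bound for large $\beta$}

\begin{proposition}\label{largebeta}
There is an absolute constant $C$ such that, for all large $\beta$,
\[
\delta(\beta)\ge\frac2{\pi^2\beta}\bigl(1-C\beta^{-1/2}\log\beta\bigr).
\]
\end{proposition}

All constants in this subsection are absolute, and $\beta$ is large. Set
\[
K:=\lceil\beta^3\rceil,\quad A:=\beta^{10},\quad a:=\beta^{14},\quad M:=\lceil e^{\sqrt\beta}\rceil,\quad L:=\log\frac Ma,\quad t:=\frac{2L}{\pi^2\beta}.
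\]
Both $t^2$ and $\beta t^2/L^2$ are at most $C/\beta$.

At scale $N$, call a chord \emph{long} if it joins blocks $I_i$ and $I_j$ with $|i-j|>K$. Its two \emph{ends} are located at $i$ and $j$, and we use the same letter for an end and for its location. Let $\FF_N$ be generated by the numbers of long chords between all pairs of blocks.

A \emph{configuration} consists of a finitely supported function $F\colon\Z\to\R$ and a number $m_e$ for each long chord $e$, depending only on the pair of blocks that $e$ joins. For an end $p$ of $e$, put $h_p:=F(p)-m_e$. Let $n_p$ be the number of ends in $B(p,4)$, including $p$ itself, and call $p$ \emph{isolated} if $n_p=1$. Let $v_i$ be one plus the square of the number of ends in $B(i,2K)$. With $\nabla_iF:=F(i+1)-F(i)$, define
\[
H:=2\sum_pn_ph_p^2+A\sum_iv_i(\nabla_iF)^2 .
\]
The first sum bounds the energy of $F$ on the edges of $G_N$ longer than $K$. Since $A\ge K^3$, the second sum bounds the energy on all other edges. So $H$ is at least the energy of $F$ in $G_N$.

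We say that a configuration has \emph{type $(u,U)$} if $F=1$ on $B(u)$, $F=0$ off $B(U)$, and $h_p=0$ unless $u<|p|\le U$.

\begin{lemma}\label{refine}
Let $N$ be a multiple of $M$, and let $2K\le u\le U$. Given an $\FF_N$-measurable configuration of type $(u,U)$ at scale $N$, there is an $\FF_{N/M}$-measurable configuration of type $((u-K-3)M,(U+K+3)M)$ at scale $N/M$ whose energy $H'$ satisfies
\[
\E(H'\,|\,\FF_N)\le(1-t+C/\beta)H.
\]
\end{lemma}

\begin{proof}
All expectations are conditional on $\FF_N$, and primes refer to scale $N/M$. A long chord at that scale is \emph{old} if it is long at scale $N$, and \emph{new} otherwise. An old end $p$ acquires a refined location $x_p\in[pM,(p+1)M)$. Distinct old chords are independent, and $x_p$ takes each value with probability at most $9/M$. The new chords are independent of the old ones. They join pairs $x<y$ with $K<y-x<(K+1)M$, in independent Poisson numbers of mean at most $\lambda(y-x)$. The mean number of new ends at a site is at most $C\beta/K\le C/\beta^2$.

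\emph{Construction.} Let $\tilde F$ be the linear interpolation of the values $\tilde F(Mi):=F(i)$. Define $\psi\colon\R\to[0,1]$ by $\psi(z):=\min\{1,L^{-1}\log_+(M/|z|)\}$, and put
\[
F':=\tilde F+g,\qquad g:=-t\sum_{p\text{ isolated}}h_p\,\psi(\cdot-x_p).
\]
If $p$ is isolated, then every other old end is farther than $4M$ from $x_p$. Each bump is supported within distance $M$ of its center.

For old chords we keep $m_e$. For a new chord joining $x$ and $y$, we choose $m_e$ to minimize its contribution to $H'$. That contribution is then $w\,(F'(x)-F'(y))^2$, where
\begin{equation}\label{w}
w:=\frac{2n'_xn'_y}{n'_x+n'_y}\le\min\Bigl\{\frac{n_x'+n_y'}2,\ 2n'_x,\ 2n'_y\Bigr\}.
\end{equation}
We have $F'=1$ on $B((u-1)M)$ and $F'=0$ off $B((U+2)M)$. As new chords are shorter than $(K+1)M$, the new configuration has the asserted type.

It remains to bound three contributions to $H'$. We use repeatedly that
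\begin{equation}\label{young}
(X+Y)^2\le(1+\beta^{-1})X^2+(1+\beta)Y^2 .
\end{equation}

\emph{Old ends.} For an old end $p$ we have $\E n'_p\le1+C(n_p-1)/M+C/\beta^2$. Up to an error of at most $|\nabla_pF|$, the number $h'_p$ equals $(1-t)h_p$ if $p$ is isolated and $h_p$ if it is not. In the second case $n_p\ge2$. Also, the sum of $n_p$ over the ends located at $i$ is at most $v_i$. By \eqref{young}, the old ends contribute on average at most
\begin{equation}\label{old}
2\Bigl(1+\frac C\beta\Bigr)(1-t)^2\sum_{p\text{ isol.}}h_p^2+\frac34\cdot2\sum_{p\text{ not isol.}}n_ph_p^2+C\beta\sum_iv_i(\nabla_iF)^2 .
\end{equation}

\emph{New chords.} Condition on the old ends as well, which fixes $F'$. By Mecke's formula, the new chords contribute on average at most
\[
\sum_{K<y-x<(K+1)M}\lambda(y-x)\,\bar w(x,y)\bigl(F'(x)-F'(y)\bigr)^2 .
\]
Here $\bar w(x,y)$ is the mean of \eqref{w} when a chord joining $x$ and $y$ is inserted. The corresponding mean of $n'_x$ is at most $1+C/\beta^2$ plus the number of old ends in $B(x,4)$. We split $F'$ by \eqref{young}, with $g$ in the role of $X$.

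For the part with $\tilde F$, use $(\tilde F(x)-\tilde F(y))^2\le(y-x)\sum_{x\le z<y}(\nabla_z\tilde F)^2$. If such a $z$ lies in $[iM,(i+1)M)$, then $\bar w(x,y)\le Cv_i$ and $\nabla_z\tilde F=\nabla_iF/M$. We also have $\sum_{2\le k<(K+1)M}k^2\lambda(k)\le C\beta KM$. This part is therefore at most
\begin{equation}\label{new1}
C\beta^2K\sum_iv_i(\nabla_iF)^2 .
\end{equation}

For the part with $g$, only pairs with a point in the support of a bump matter. For these, $\bar w\le C$ by \eqref{w}. Since $\sum_x\psi(x)^2\le CM/L^2$, the pairs with $y-x\ge M$ give at most
\[
\frac{C\beta}M\sum_xg(x)^2\le\frac C\beta\sum_{p\text{ isol.}}h_p^2 .
\]
A pair with $y-x<M$ meets only one bump, say the one at $x_p$. It has $\bar w\le1+C/\beta^2$ unless $x$ or $y$ lies in $B(x_p,4)$, and these exceptional pairs have total intensity at most $C/\beta^2$. We are left with the energy of a single bump.

By Douglas' formula, $\iint_{z<z'}(\psi(z)-\psi(z'))^2(z'-z)^{-2}\,dz\,dz'$ equals $\pi$ times the least Dirichlet integral of an extension of $\psi$ to the upper half-plane. The radial extension has Dirichlet integral $\pi/L$, so the double integral is at most $\pi^2/L$. The function $\zeta(z):=\psi(\lfloor z\rfloor)-\psi(z)$ satisfies $\int\zeta^2\le\int|\psi'|^2\le2/(aL^2)$. Its double integral over $z'-z>1$ is at most $4\int\zeta^2$. Minkowski's inequality now gives
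\[
\sum_{y-x>K}\lambda(y-x)\bigl(\psi(x)-\psi(y)\bigr)^2\le\frac{\pi^2\beta}L\Bigl(1+\frac C{\sqrt a}\Bigr).
\]
As $t^2\pi^2\beta/L=2t$, the part with $g$ is at most
\begin{equation}\label{new2}
\Bigl(2t+\frac C\beta\Bigr)\sum_{p\text{ isol.}}h_p^2 .
\end{equation}

\emph{Nearest-neighbor terms.} The number of new ends in $B(x,2K)$ has second moment at most $C\beta^2$. Given the old ends, the mean of $v'_x$ is thus at most $C\beta^2v_i$ for $x\in[iM,(i+1)M)$. It is at most $C\beta^2$ if $\nabla_xg\ne0$. Since $\sum_x(\nabla_x\psi)^2\le C/a$, these terms contribute on average at most
\begin{equation}\label{nn}
\frac{CA\beta^2}M\sum_iv_i(\nabla_iF)^2+\frac{CA\beta^2}a\sum_{p\text{ isol.}}h_p^2 .
\end{equation}

Add \eqref{old}, \eqref{new1}, \eqref{new2} and \eqref{nn}. The coefficient of $\sum_iv_i(\nabla_iF)^2$ is at most $A/2$. For isolated $p$, the coefficient of $h_p^2$ is at most $2(1-t)^2+2t+C/\beta\le2(1-t+C/\beta)$. The lemma follows.
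\end{proof}

\begin{proof}[Proof of Proposition~\ref{largebeta}]
Start at scale $N=M^j$, on the event that no end lies in $B(5K)$. The probability of this event is positive and does not depend on $j$. Take $F:=\one_{B(2K)}$ and $m_e:=0$. This configuration has type $(2K,2K)$ and energy $H=2A$.

Apply Lemma~\ref{refine} $j$ times. The result is a function on $G$ that equals $1$ at the origin and vanishes off $B(5KM^j)$. Its energy has conditional mean at most $2A(1-t+C/\beta)^j$. Therefore, with probability bounded below uniformly in $j$,
\[
R\bigl(0,B(5KM^j)^c\bigr)\ge(4A)^{-1}(1-t+C/\beta)^{-j}.
\]
Comparison with \eqref{input} gives $\delta\log M\ge t-C/\beta$. It remains to note that $L=\log M-14\log\beta$.
\end{proof}

\section{Proofs of the main results}

\subsection{Dependence on $\beta$}

\begin{proof}[Proof of Theorem~\ref{T3}]
Within $[0,n)$, no other open edge passes over a given nearest-neighbor edge with probability at least $\exp(-\sum_{k=2}^nk\lambda(k))\ge cn^{-\beta}$. Each such edge adds one to $R_{[0,n)}(0,n-1)$. Hence $\Lambda(n)\ge cn^{1-\beta}$, and so $\delta\ge1-\beta$. The bound in terms of $\Phi$ is Proposition~\ref{explicit}. We now estimate $\Phi$ at both ends.

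Let $\gamma=1-\epsilon$ with $\epsilon$ small. Restrict the integral defining $\phi_\gamma(u)$ to $s\le\min\{1,1/u\}$ and use $1-\cos v\ge\frac12v^2(1-v^2/12)$. This gives
\[
\phi_\gamma(u)\ge\frac{u^2}2\max\{1,u\}^{-\epsilon}\Bigl(\frac1\epsilon-\frac1{24}\Bigr).
\]
Since $\int_0^\infty(1-\cos u)u^{-2}\,du=\pi/2$, we obtain $\Phi(1-\epsilon)\le\epsilon+C\epsilon^2$. Thus $\delta\le1-\beta+C\beta^2$ for small $\beta$, which proves \eqref{small}.

Now let $\gamma$ be small. For $u\le10$ we have $\phi_\gamma(u)\ge cu^2$. For $u\ge10$,
\[
\phi_\gamma(u)=u^{1+\gamma}\int_0^u\frac{1-\cos s}{s^{2+\gamma}}\,ds\ge u^{1+\gamma}\Bigl(\frac\pi2-C\gamma-\frac2u\Bigr).
\]
Since $\int_{10}^\infty(1-\cos u)u^{-1-\gamma}\,du=1/\gamma+O(1)$, it follows that $\Phi(\gamma)\le2/(\pi^2\gamma)+C$. Hence $\delta\le2/(\pi^2(\beta-C))$ for large $\beta$. Together with Proposition~\ref{largebeta}, this proves \eqref{large}.
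\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Corollary~\ref{submult} and Proposition~\ref{lsc} show that $\delta$ is continuous. Proposition~\ref{strict} gives the strict decrease. By Theorem~\ref{T3}, $\delta$ tends to $1$ as $\beta\downarrow0$ and to $0$ as $\beta\to\infty$.
\end{proof}

\subsection{From resistances to the walk}
The passage from resistances to the walk is of a standard kind; compare Kumagai and Misumi~\cite{KM}. We use the resolvent. For $n\ge2$ and $s:=1-1/n$, put
\[
g_n(x):=\frac1{\pi(x)}\sum_{k\ge0}s^k\sP^k(0,x),\qquad Q(f):=sD(f)+\frac1n\sum_x\pi(x)f(x)^2 .
\]
By reversibility $g_n(0)=Q(g_n)=\sup_ff(0)^2/Q(f)$, and $\sum_x\pi(x)g_n(x)=n$. In particular,
\begin{equation}\label{holder}
|g_n(0)-g_n(x)|^2\le2R(0,x)g_n(0).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T4}]
Let $\kappa\in[0,1)$, $\sigma:=\max\{\delta(\beta),\kappa\}$ and $\alpha:=1+\sigma$.

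\emph{Resistances.} Take $\beta_-<\beta<\beta_+$. For all $k$ larger than some $k_0$ we have $\fp_{\beta_-}(k)\le\fp(k)\le\fp_{\beta_+}(k)$. The energy on all pairs at distance at most $k_0$ is at most $k_0^3$ times the nearest-neighbor energy. So, in the monotone coupling, all resistances lie between constant multiples of those for $\fp_{\beta_+}$ and for $\fp_{\beta_-}$. By the continuity of $\delta$, we can make $\delta(\beta_\pm)$ as close to $\delta(\beta)$ as we wish.

Iterate \eqref{sub} for $\beta_-$, with a large fixed $M$. This gives $\E R(0,x)\le C_\epsilon|x|^{\sigma+\epsilon}$ for every $\epsilon>0$. For the lower bound, Lemma~\ref{lowtail} for $\beta_+$, with $r=\lceil n^{1-\epsilon}\rceil$, bounds $R(0,B(n)^c)$ from below by $cr^{\delta(\beta_+)}$ outside an event of polynomially small probability. In addition, the function $(1-|x|/n)_+$ has expected energy at most $Cn^{-\kappa}$. Markov's inequality, the Borel--Cantelli lemma along powers of $2$, and monotonicity now show that, almost surely,
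\begin{equation}\label{R}
R(0,B(n)^c)=n^{\sigma+o(1)}.
\end{equation}
They also show that, for each $\epsilon>0$ and all large $n$, at least $n/2$ points $x\in B(n)$ satisfy $R(0,x)\le n^{\sigma+\epsilon}$. Finally, $\pi(x)\ge2$, and $\pi(B(n))\le Cn$ for large $n$ by the ergodic theorem. We fix a graph with all of these properties.

\emph{Return probabilities.} Let $r:=\lceil n^{1/\alpha}\rceil$. Using the equilibrium potential between $0$ and $B(r)^c$ as a test function gives $g_n(0)\ge r^{\sigma-o(1)}$. Among the $r/2$ points of $B(r)$ with $R(0,x)\le r^{\sigma+\epsilon}$, there is one with $g_n(x)\le n/r$. By \eqref{holder}, $g_n(0)\le Cr^{\sigma+\epsilon}$. Hence
\begin{equation}\label{g}
g_n(0)=n^{1-1/\alpha+o(1)}.
\end{equation}
By the spectral theorem, $b_k:=\sP^{2k}(0,0)$ is non-increasing and $\sP^{2k+1}(0,0)\le b_k$. Thus $nb_n\le C\pi(0)g_n(0)$, which gives the upper bound on $b_n$ in \eqref{walk}. For $n':=\lceil n^{1+\epsilon}\rceil$ we have
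\[
\pi(0)g_{n'}(0)\le2\sum_{k<n}b_k+n'b_n .
\]
As $\alpha>1$, the sum is negligible compared with the left-hand side. This gives the lower bound on $b_n$.

\emph{Displacement.} Let $\tau_r$ be the exit time from $B(r)$. Then $E^0\tau_r\le R(0,B(r)^c)\,\pi(B(r))=r^{\alpha+o(1)}$. So $P^0(\tau_r>n)\le n^{-c\epsilon}$ for $r=n^{1/\alpha-\epsilon}$ and large $n$.

The number of visits to $0$ before $\tau_r$ is geometric with mean $\pi(0)R(0,B(r)^c)$. The expected number of visits to $0$ by time $n$ is at most $C\pi(0)g_n(0)$. On $\{\tau_r\le n\}$ the first count does not exceed the second. Comparing both counts with a threshold $y$ gives
\[
P^0(\tau_r\le n)\le\frac y{\pi(0)R(0,B(r)^c)}+\frac{C\pi(0)g_n(0)}y .
\]
For $r=n^{1/\alpha+\epsilon}$ and the optimal $y$, this is at most $n^{-c\epsilon}$ by \eqref{R} and \eqref{g}. The Borel--Cantelli lemma along powers of $2$ gives the second part of \eqref{walk}.

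By the Cauchy--Schwarz inequality, $P^0(|Z_n|\le r)^2\le\pi(B(r))\,b_n/\pi(0)$. This tends to zero for $r=n^{1/\alpha-\epsilon}$, which proves the convergence of $\log|Z_n|/\log n$. The last assertion of Theorem~\ref{T4} follows from Theorem~\ref{T2}, with $\beta_\kappa$ defined by $\delta(\beta_\kappa)=\kappa$.
\end{proof}

\subsection{Failure of stable convergence}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $r:=\lceil n^{1/\alpha}\rceil$ with $n$ large, let $\eta>0$ be small, and let $c$ be as in \eqref{input}. For $x\in B(\eta r)$ and $y\ge(w+1)r$, let $E_{xy}$ be the event that the graph with the edge $\{x,y\}$ removed has the following properties:
\begin{enumerate}
\item $R(B(r),B(2r)^c)$ and $R(B(y,r),B(y,2r)^c)$ are both at least $cr^\delta$;
\item $\pi(B(2r))+\pi(B(y,2r))\le C_1r$;
\item $R(0,x)\le\eta^{\delta/2}r^\delta$, and $R(y,z)\le\eta^{\delta/2}r^\delta$ for at least $\eta r$ points $z\in B(y,\eta r)$.
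\end{enumerate}
By \eqref{input} and Harris' inequality, (1) has probability at least $c^2$. By \eqref{input} and Markov's inequality, (2) or (3) fails with probability at most $c^2/2$ if $C_1$ is large and $\eta$ is small. So $\PP(E_{xy})\ge c^2/2$.

Suppose that $E_{xy}$ occurs and that $\{x,y\}$ is open. The sum of the two equilibrium potentials in (1) equals $1$ at $0$, $x$ and $y$. Using it as a test function gives $g_n(0)\ge c_1r^\delta$, where $c_1$ does not depend on $\eta$. The points $z$ in (3) satisfy $R(0,z)\le2\eta^{\delta/2}r^\delta+1$. For $\eta$ small, \eqref{holder} then gives $g_n(z)\ge g_n(0)/2$. Consequently,
\[
P^0\bigl(Z_{T_n}\in B(y,\eta r)\bigr)=\frac1n\sum_{z\in B(y,\eta r)}\pi(z)g_n(z)\ge c_1\eta .
\]
Property (1) excludes any other edge from $B(r)$ to $B(2r)^c$. The events $E_{xy}\cap\{C_{x,y}=1\}$ are therefore disjoint. Their probabilities add up to at least $\frac12c^2\sum_{x,y}\fp_\beta(y-x)\ge c_2\eta/w$, and \eqref{tail} follows. The same computation with the single ball around the origin, and no extra edge, gives
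\begin{equation}\label{stay}
\liminf_{n\to\infty}\E P^0(|Z_{T_n}|\le r)>0 .
\end{equation}

Suppose now that $Z_{\lfloor tn\rfloor}/a_n$ converges to a non-degenerate stable process $S_t$ of index $\alpha'$. This process is symmetric, because the annealed law is. By the convergence of types theorem, $a_n$ is regularly varying with index $1/\alpha'$. Theorem~\ref{T1} then gives $\alpha'=\alpha>1$. It follows that $Z_{T_n}/a_n$ converges in law to $\mathcal E^{1/\alpha}S_1$, where $\mathcal E$ is an independent exponential variable. This limit has finite mean and no atom at zero.

By \eqref{stay}, $a_n/n^{1/\alpha}$ is bounded. Then \eqref{tail} implies that the tail of the limit at $w$ is at least a constant times $1/w$ for all large $w$. This contradicts the finiteness of its mean.
\end{proof}

\end{document}
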